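\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{mathpazo}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\IK}{\mathsf{IK}}
\newcommand{\IPC}{\mathsf{IPC}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\Down}{\mathord{\downarrow}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\unf}{\operatorname{unf}}
\newcommand{\sk}{\operatorname{sk}}
\newcommand{\ex}{\operatorname{ex}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
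\newtheorem{definition}[theorem]{Definition}

\title{Confluence and the Limits of Decidability\\ in Intuitionistic Modal Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the intuitionistic modal logic $\IK$ becomes undecidable when
the Geach axiom $\Diamond\Box p\to\Box\Diamond p$ is added, although the
corresponding classical logic is decidable. The same holds for every
Scott--Lemmon axiom with positive exponents, and for the logics that Simpson
assigns to the associated confluence conditions. Simpson's logic of directed
frames is moreover not finitely axiomatisable.

Transitivity restores decidability for all these confluence conditions. This
follows from a general theorem, which also gives decidability and the finite
model property for every finite geometric theory of transitive frames of
bounded width. It covers in particular Simpson's versions of $\mathsf{K4.2}$,
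$\mathsf{S4.2}$, $\mathsf{K4.3}$ and $\mathsf{S4.3}$. The proof carries
Kruskal's theorem, in its homomorphism form, from trees to orders whose
junctions have bounded width, and extracts finite certificates of
unprovability. Transitivity alone is not sufficient: there is a finite
geometric theory of partial orders of height three whose logic is undecidable.
\end{abstract}

\medskip
\noindent\textbf{2020 Mathematics Subject Classification.}
Primary 03B45; Secondary 03B25, 03D35, 06A07.

\smallskip
\noindent\textbf{Keywords.}
Intuitionistic modal logic, geometric theories, confluence, undecidability,
finite model property, well-quasi-orders.

\section{Introduction}

Simpson attaches an intuitionistic modal logic $\IK(\cT)$ to each geometric
theory $\cT$ of a binary relation. A formula belongs to it when its standard
translation follows from $\cT$ in intuitionistic predicate
logic~\cite{Simpson}. The empty theory gives Fischer Servi's
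$\IK$~\cite{FischerServi}. Simpson's basic examples are six frame conditions.
Seriality, reflexivity, symmetry, transitivity and Euclideanness generate the
modal cube. The sixth is directedness,
\[
 xRy\wedge xRz\to\exists u\,(yRu\wedge zRu),
\]
whose classical axiom is $\Diamond\Box p\to\Box\Diamond p$. Our question is
which of the logics $\IK(\cT)$ are decidable.

For thirty years the main obstacle was transitivity. Piazza has now decided
$\mathsf{IK4}$ by applying Kruskal's theorem to nested sequents with one
output~\cite{Piazza}. Girlando, Kuznets, Marin and Stra{\ss}burger, correcting
an earlier procedure, obtain decidability and the finite model property for
$\mathsf{IS4}$ and $\mathsf{IK4}$~\cite{GKMS}. Fern\'andez-Duque proves the
finite model property of $\mathsf{IK4}$ by selection~\cite{FD}. Kruskal's
theorem had served earlier for products with expanding domains~\cite{GKWZ}.
These arguments work with trees, or trees of clusters. A general geometric
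axiom can join two branches, and directedness is the simplest axiom that does
so.

We show that this changes the answer. The logic of directed frames is
undecidable, with or without seriality or reflexivity. So is the Hilbert
system $\IK\oplus(\Diamond\Box p\to\Box\Diamond p)$, which belongs to the family
studied by Plotkin and Stirling~\cite{PS}. The proof applies to all axioms
$\Diamond^h\Box^ip\to\Box^j\Diamond^kp$ with $h,i,j,k\geq1$, and to their frame
conditions (Theorem~\ref{thm:undecidable}). Simpson observed that the Geach
axiom is incomplete for directed frames~\cite[Ch.~6]{Simpson}; we prove that
no finite set of axioms is complete (Theorem~\ref{thm:nfa}).

In the other direction, we give a general decidability theorem for transitive
geometric theories (Theorem~\ref{thm:decidable}). It applies to each of the
confluence conditions just mentioned, once transitivity is added. It also
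applies to every finite geometric theory of transitive frames of bounded
width, whatever its axioms. Together the two theorems settle the decision
problem for all the logics that Simpson's sixth condition adds to the cube
(Corollary~\ref{cor:list}). Some hypothesis beyond transitivity is needed,
since the undecidability proof also covers a theory of partial orders of
height three.

Two earlier undecidability results should be distinguished from ours.
Kontchakov, Kurucz and Zakharyaschev treat the full two-variable fragment of
intuitionistic predicate logic~\cite{KKZ}. Their theorem suggests that a
common successor, used as a pair of points, may be dangerous, but the modal
language has much less control over such pairs. Lyon treats intuitionistic
multi-modal grammar logics~\cite{Lyon}, a family for which the classical
problem is already undecidable. The Geach logic has a single relation, and its
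classical counterpart is decidable~\cite{GasquetSaid}. To our knowledge, no
logic generated by Simpson's six conditions was previously known to be
undecidable.

The reduction draws its strength from the propositional base. Ghilardi and
Santocanale found an intuitionistic substitution whose iterates never
repeat~\cite{GS}. We use two substitutions that generate a free monoid, and so
encode Post's correspondence problem. Through a common successor, one point can
pass a propositional formula to another while applying a substitution to it. A
single modal formula makes this step available arbitrarily often.

For decidability we keep Piazza's use of a well-quasi-order on sequents with
one output, but compare sequents by homomorphisms. On arbitrary labelled partial
orders the homomorphism relation has infinite antichains~\cite{Lehtonen}. It
is a well-quasi-order when the junctions, the points with more than one
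immediate predecessor, have bounded width. Moreover, each downward-closed set
generated by such orders is described by finitely many templates. The
combinatorial argument adapts tree duality and finite duality from the theory
of homomorphisms~\cite{FV,NT}. The algorithm then searches for a downward-closed
invariant, as in the forward analysis of transition systems~\cite{BFM}.

\section{Semantic setting}

\subsection{Geometric theories and their logics}

Formulae are built from propositional variables and $\bot$ by
$\wedge,\vee,\to,\Box,\Diamond$. Intuitionistic propositional logic is denoted
by $\IPC$. A \emph{frame} is a non-empty set with a binary relation $R$, and a
\emph{homomorphism} of frames is a map preserving $R$. We write $R^n(x)$ for the
set of points reached from $x$ in exactly $n$ steps. A \emph{geometric theory}
is a set of axioms
\begin{equation}\label{eq:geometric}
 \forall\vec x\,\Bigl(\varphi(\vec x)\to
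   \bigvee_{l=1}^{m}\exists\vec y\,\psi_l(\vec x,\vec y)\Bigr),
 \qquad m\geq0,
\end{equation}
where $\varphi$ and the $\psi_l$ are finite conjunctions of atoms $xRy$ and
$x=y$.

A \emph{$\cT$-model} has a partially ordered set $W$ of worlds. Each world $w$
carries a frame $D_w$ satisfying $\cT$ and a valuation on $D_w$. For $w\leq w'$
there is a homomorphism $D_w\to D_{w'}$ preserving the truth of variables.
These maps compose, and are identities when $w=w'$. We use the same letter for
a point and its images. Conjunction, disjunction and $\bot$ are evaluated
locally, and
\begin{align*}
 w,x\Vdash A\to B&\iff
  \text{for all $w'\geq w$, if $w',x\Vdash A$ then $w',x\Vdash B$},\\
 w,x\Vdash\Diamond A&\iff
  \text{$w,y\Vdash A$ for some $y$ with $xRy$ in $D_w$},\\
 w,x\Vdash\Box A&\iff
  \text{$w',y\Vdash A$ whenever $w'\geq w$ and $xRy$ in $D_{w'}$}.
\end{align*}
Forcing persists along $\leq$. The logic $\IK(\cT)$ consists of the formulae
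forced everywhere in all $\cT$-models. This is Kripke semantics for
intuitionistic predicate logic with equality, applied to the standard
translation. By completeness of that semantics, $\IK(\cT)$ is recursively
enumerable, uniformly in a finite $\cT$. Simpson proved that $\IK(\varnothing)$
is the set of theorems of the Hilbert system $\IK$~\cite[Chs.~5--6]{Simpson}.

A \emph{logic} is a set containing $\IK$ and closed under substitution, modus
ponens and necessitation. The least logic containing $A$ is $\IK\oplus A$. We
write $\chi_D,\chi_T,\chi_4$ for seriality, reflexivity and transitivity. For
$h,i,j,k\geq1$, put
\begin{align*}
 G_{hijk}&:\quad\Diamond^h\Box^ip\to\Box^j\Diamond^kp,\\
 \chi_{hijk}&:\quad xR^hy\wedge xR^jz\to\exists u\,(yR^iu\wedge zR^ku).
\end{align*}
Naming the intermediate points puts $\chi_{hijk}$ in the
form~\eqref{eq:geometric}. The forcing clauses give
$G_{hijk}\in\IK(\chi_{hijk})$. Directedness is $\chi_2=\chi_{1111}$, and the
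Geach axiom is $G=G_{1111}$.

\subsection{Birelational frames}

A \emph{birelational frame} is a set with a preorder $\leq$ and a relation $R$
such that
\[
 xRy\leq y'\ \Rightarrow\ \exists x'\,(x\leq x'Ry'),
 \qquad
 x'\geq xRy\ \Rightarrow\ \exists y'\,(x'Ry'\geq y).
\]
Variables are interpreted by $\leq$-upward-closed sets. Implication quantifies
along $\leq$, the diamond along $R$, and the box along $\leq$ followed by $R$.
The formulae valid in a birelational frame form a logic. A logic has the
\emph{finite model property} if each formula outside it fails in a finite
birelational frame that validates the logic.

The pairs $(w,x)$ of a $\cT$-model form a birelational frame with the same
forcing relation: put $(w,x)\leq(w',x)$ when $w\leq w'$, and $(w,x)R(w,y)$ when
$xRy$ in $D_w$. By a \emph{quotient} of the model we mean an image of this frame
under a map that is a bounded morphism for both relations.

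\begin{lemma}\label{lem:quotient}
A quotient of a $\cT$-model is a birelational frame validating $\IK(\cT)$.
\end{lemma}

\begin{proof}
Surjective bounded morphisms preserve reflexivity, transitivity and the two
displayed conditions. A valuation on the quotient pulls back to a valuation
that again defines a $\cT$-model, and corresponding points then force the same
formulae.
\end{proof}

\section{Confluence and undecidability}

\subsection{Iterated substitutions}

All formulae in this subsection are non-modal. For tuples of equal length,
$\vec\gamma\leftrightarrow\vec\gamma'$ is the conjunction of the componentwise
equivalences. Consider the two lists
\[
 J^0=(\{1,2\},\{1,3\},\{1,4\},\{2,3\}),\qquad
 J^1=(\{1,2\},\{1,3\},\{1,4\},\{2,4\}).
\]
For a quadruple $\vec\gamma$ of formulae and $b\in\{0,1\}$, let
$\vec\gamma\cdot b$ be the quadruple whose $l$th component is
\begin{equation}\label{eq:layer}
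 \bigwedge_{m\notin J}\gamma_m\to\bigvee_{m\in J}\gamma_m,
 \qquad\text{where }J=J^b_l.
\end{equation}
Extend this action to binary words by
$\vec\gamma\cdot ub=(\vec\gamma\cdot u)\cdot b$. The
formulae~\eqref{eq:layer} are of the kind used to define points of universal
intuitionistic models~\cite{CZ}.

\begin{lemma}[Freeness]\label{lem:free}
Let $\vec p$ be four distinct variables. If
$\vec p\cdot u\leftrightarrow\vec p\cdot v$ is a theorem of $\IPC$, then $u=v$.
\end{lemma}

\begin{proof}
Suppose that $u\neq v$, where $u=u_1\dots u_n$ and $n\leq|v|$. Order the pairs
$(t,l)$, with $0\leq t\leq n$ and $1\leq l\leq4$, by the partial order generated
by $(t,l)\leq(t-1,m)$ for $m\in J^{u_t}_l$. Call $t$ the level of $(t,l)$. Let
$p_l$ fail exactly at the points $x\leq(0,l)$, and put
$V_t(x)=\{m:x\leq(t,m)\}$.

If $x$ has level at most $t$, then $|V_t(x)|\leq1$. Otherwise $V_t(x)$ is the
union of the sets $J^{u_{t+1}}_l$ with $l\in V_{t+1}(x)$. Hence, if $V_t(x)$ has
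two elements, it equals $J^{u_{t+1}}_l$ for some $l$ with $x\leq(t+1,l)$.

We claim that the $l$th component of $\vec p\cdot u_1\dots u_t$ fails exactly
at the points $x\leq(t,l)$. Assume this for $t$, and call that quadruple
$\vec\gamma$. Then~\eqref{eq:layer} fails at $x$ if and only if $V_t(x')=J$ for
some $x'\geq x$. For $J=J^{u_{t+1}}_l$ this means $x\leq(t+1,l)$, which proves
the claim by induction. In particular, every component of $\vec p\cdot u$ fails
somewhere.

Now let $t$ be the length of the longest common prefix of $u$ and $v$. Then
$t<|v|$, and either $t=n$ or $u_{t+1}\neq v_{t+1}$. In both cases no $V_t(x)$
equals $J^{v_{t+1}}_4$, so the fourth component of
$\vec p\cdot v_1\dots v_{t+1}$ holds everywhere. Each list covers
$\{1,2,3,4\}$. Therefore, if some component of a quadruple holds everywhere,
the same is true after either letter is applied. Some component of
$\vec p\cdot v$ thus holds everywhere, and the equivalence fails.
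\end{proof}

Let $\alpha(\vec p)$ be a formula, where $\vec p$ now has any length. Let
$\Sigma$ be a finite set of substitutions, each given by a tuple
$\sigma(\vec p)$ of the same length as $\vec p$. The \emph{orbit}
$O(\alpha,\Sigma)$ is the least set containing $\alpha$ and closed under
$\beta(\vec p)\mapsto\beta(\sigma(\vec p))$ for $\sigma\in\Sigma$.

\begin{lemma}[The orbit problem]\label{lem:orbit}
Deciding whether $O(\alpha,\Sigma)$ contains a theorem of $\IPC$ is
$\Sigma^0_1$-hard.
\end{lemma}

\begin{proof}
Given pairs $(u_0,v_0),\dots,(u_m,v_m)$ of binary words, call
$(u_{t_n}\cdots u_{t_1}u_0,\ v_{t_n}\cdots v_{t_1}v_0)$ a \emph{candidate}, for
any $n\geq0$ and any indices $t_1,\dots,t_n$. Whether some candidate has equal
components is the modified Post correspondence problem, read from right to
left, and is $\Sigma^0_1$-complete~\cite{HU}.

Let $\vec p=(\vec x,\vec y)$ consist of eight variables. Take
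$\alpha=(\vec x\cdot u_0\leftrightarrow\vec y\cdot v_0)$, and let $\Sigma$
consist of $(\vec x,\vec x)$ and all $(\vec x\cdot u_t,\vec y\cdot v_t)$. Every
member of the orbit has one of the forms
\[
 \vec x\cdot U\leftrightarrow\vec y\cdot V,
 \qquad
 \vec x\cdot ZU\leftrightarrow\vec x\cdot ZV,
\]
with $(U,V)$ a candidate and $Z$ a word. If it is a theorem, then $U=V$ by
Lemma~\ref{lem:free}; in the first case substitute $\vec x$ for $\vec y$.
Conversely, $\vec x\cdot U\leftrightarrow\vec x\cdot V$ lies in the orbit for
every candidate $(U,V)$.
\end{proof}

The countermodel will use one further propositional fact. Take disjoint copies
$\vec p^{\,n}$ of $\vec p$, for $n\in\mathbb N$, and define recursively
\begin{equation}\label{eq:H}
 H_n=\alpha(\vec p^{\,n})\vee
 \bigvee_{m<n}\ \bigvee_{\sigma\in\Sigma}
 \bigl((\vec p^{\,m}\leftrightarrow\sigma(\vec p^{\,n}))\to H_m\bigr).
\end{equation}
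Only the copies $\vec p^{\,0},\dots,\vec p^{\,n}$ occur in $H_n$.

\begin{lemma}\label{lem:H}
If $O(\alpha,\Sigma)$ contains no theorem of $\IPC$, then no $H_n$ is a
theorem.
\end{lemma}

\begin{proof}
We prove the following by induction on $n$. If $\vec\gamma$ contains no
variable from $\vec p^{\,0},\dots,\vec p^{\,n-1}$ and
$H_n[\vec\gamma/\vec p^{\,n}]$ is a theorem, then $\beta(\vec\gamma)$ is a
theorem for some $\beta$ in the orbit. The lemma is the case
$\vec\gamma=\vec p^{\,n}$.

By the disjunction property, either $\alpha(\vec\gamma)$ is a theorem, and we
are done, or so is $(\vec p^{\,m}\leftrightarrow\sigma(\vec\gamma))\to H_m$ for
some $m<n$ and $\sigma\in\Sigma$. Substitute $\sigma(\vec\gamma)$ for
$\vec p^{\,m}$. This leaves $\vec\gamma$ unchanged, so
$H_m[\sigma(\vec\gamma)/\vec p^{\,m}]$ is a theorem. By induction,
$\beta(\sigma(\vec\gamma))$ is a theorem for some $\beta$ in the orbit, and
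$\beta(\sigma(\vec p))$ is again in the orbit.
\end{proof}

\subsection{The reduction formula}

Fix $h,i,j,k\geq1$. The reduction needs only the following weakening of
$G_{hijk}$:
\[
 G^-_{hijk}:\quad
 \Diamond^h(q\wedge\Diamond\Box\neg q\wedge\Box^ip)\to
 \Box^j(q'\wedge\Diamond\Box\neg q'\to\Diamond^kp).
\]

There are two \emph{sorts} $s\in\{0,1\}$, and we write $\bar s=1-s$. For each
sort take variables $a_s,d_s,e_s,f_s,g_s$ and a copy $\vec p_s$ of $\vec p$.
The \emph{shared variables} of sort $s$ are $f_s$, $g_s$ and those in
$\vec p_s$. Put $b_s=a_s\wedge\Diamond\Box\neg a_s$ and
$\forall_sA=\Box(a_s\to A)$, and define
\begin{align*}
 [S_s]A&=\Box^{h-1}\bigl(a_s\to\Box^i(d_{\bar s}\to A)\bigr),&
 \langle S_s\rangle A&=\Diamond^{h-1}\bigl(a_s\wedge\Diamond^i(d_{\bar s}\wedge A)\bigr),\\
 [Q_s]A&=\Box^{j-1}\bigl(a_s\to\Box^k(e_{\bar s}\to A)\bigr),&
 \langle Q_s\rangle A&=\Diamond^{j-1}\bigl(a_s\wedge\Diamond^k(e_{\bar s}\wedge A)\bigr).
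\end{align*}
These are the boxes and diamonds of two persistent relations. At a given world,
$xS_sc$ means that $xR^{h-1}yR^ic$ for some $y$ forcing $a_s$, and that $c$
forces $d_{\bar s}$. Similarly, $xQ_sc$ means that $xR^{j-1}zR^kc$ for some $z$
forcing $a_s$, and that $c$ forces $e_{\bar s}$. A point will send information
along $S_s$ and receive it along $Q_s$.

Let $\Theta$ be the conjunction of the following formulae, for both sorts $s$,
all shared variables $q$ of sort $s$, and all $\sigma\in\Sigma$:
\begin{gather}
 \forall_s\bigl(\Diamond^{h-1}(b_s\wedge\Box^ie_s)\wedge
                \Diamond^{j-1}(b_s\wedge\Box^kd_s)\bigr),\tag{A1}\\
 \forall_s\bigl((q\to[S_s]q\wedge[Q_s]q)\wedge
   (\langle S_s\rangle q\vee\langle Q_s\rangle q\to q)\bigr),\tag{A2}\\
 \forall_s\bigl((\alpha(\vec p_s)\to g_s)\wedge(g_s\to f_s)\bigr),\tag{A3}\\
 \forall_s[Q_s]\Bigl(f_s\vee
  \bigl(((\vec p_{\bar s}\leftrightarrow\sigma(\vec p_s))\to g_{\bar s})
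        \to g_s\bigr)\Bigr),\tag{A4}\\
 \forall_sf_s\to\forall_{\bar s}f_{\bar s}.\tag{A5}
\end{gather}
The reduction formula is $A(\alpha,\Sigma)=\Theta\to\forall_0f_0$.

\begin{lemma}[From an orbit to a proof]\label{lem:proof}
If $O(\alpha,\Sigma)$ contains a theorem of $\IPC$, then
$A(\alpha,\Sigma)\in\IK\oplus G^-_{hijk}$.
\end{lemma}

\begin{proof}
Choose $\alpha=\beta_0,\dots,\beta_n$ such that
$\beta_{t+1}(\vec p)=\beta_t(\sigma_t(\vec p))$ with $\sigma_t\in\Sigma$, and
$\beta_n$ is a theorem. Put $B^t_s=\beta_t(\vec p_s)\to g_s$. Let $\Delta$ be
the conjunction, over both sorts and all $t<n$, of the following instances of
$G^-_{hijk}$:
\[
 \Diamond^h(b_{\bar s}\wedge\Box^iP)\to\Box^j(b_s\to\Diamond^kP),
 \qquad\text{where }P=e_{\bar s}\wedge(d_s\to B^t_{\bar s}).
\]
It suffices to show that
$\Delta\wedge\Theta\to\forall_0f_0$ belongs to $\IK(\varnothing)=\IK$. Suppose
that $w_0,r\Vdash\Delta\wedge\Theta$ in an arbitrary model. At a world
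$w\geq w_0$, call a successor of $r$ that forces $a_s$ an \emph{element of sort
$s$}. If $x$ is such an element and $xS_sc$ or $xQ_sc$, then by~(A2) the points
$x$ and $c$ agree on the shared variables of sort $s$ at all worlds above $w$.
They therefore agree on all non-modal formulae in these variables. We refer to
this as \emph{sharing}.

We prove by downward induction on $t$ that, for both sorts,
\begin{equation}\label{eq:K}
 w_0,r\Vdash\forall_s(B^t_s\to f_s).
\end{equation}
For $t=n$ this follows from~(A3), since $B^n_s$ is equivalent to $g_s$. Assume
it for $t+1$. Let $x$ be an element of sort $\bar s$ that forces $B^t_{\bar s}$
at a world $w\geq w_0$. We must show that $w,x\Vdash f_{\bar s}$.

By~(A1), some $y\in R^{h-1}(x)$ forces $b_{\bar s}\wedge\Box^ie_{\bar s}$ at
$w$. By sharing, $y$ forces $\Box^iP$. Thus $\Delta$ gives
\[
 w,r\Vdash\Box^j(b_s\to\Diamond^kP).
\]
Let $x'$ be any element of sort $s$ at any world $w'\geq w$, and work at $w'$.
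By~(A1), some $z\in R^{j-1}(x')$ forces $b_s\wedge\Box^kd_s$. Hence some
$c\in R^k(z)$ forces $P$ and $d_s$. It follows that $x'Q_sc$ and that $c$ forces
$B^t_{\bar s}$.

Apply~(A4) at $c$ with $\sigma=\sigma_t$. In $\IPC$, the formulae
$B^t_{\bar s}$ and $\beta_t(\sigma_t(\vec p_s))$ together imply
$(\vec p_{\bar s}\leftrightarrow\sigma_t(\vec p_s))\to g_{\bar s}$. So if $c$
forces the second disjunct of~(A4), it forces $B^{t+1}_s$. In either case $c$
forces $f_s\vee B^{t+1}_s$. By sharing, so does $x'$, and the induction
hypothesis shows that $x'$ forces $f_s$. We have proved
$w,r\Vdash\forall_sf_s$. Now~(A5) gives $w,x\Vdash f_{\bar s}$, as required.

By~(A3), every element of sort $0$ forces $B^0_0$. Hence~\eqref{eq:K} with
$t=0$ yields $w_0,r\Vdash\forall_0f_0$.
\end{proof}

\subsection{Countermodels}

The converse requires a frame in which different pairs of elements communicate
through different points.

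\begin{definition}[Pairing frame]
A \emph{pairing frame} for $h,i,j,k$ is a frame with a point $r$ and points
$x_n,y_n,z_n$, for $n\in\mathbb N$, such that the sets $X_n=\{x_n,y_n,z_n\}$ are
pairwise disjoint and, with $X=\bigcup_nX_n$, the following hold.
\begin{enumerate}[label=(P\arabic*),leftmargin=3em]
\item $R(r)\cap X=\{x_n:n\in\mathbb N\}$, $R^{h-1}(x_n)\cap X=\{y_n\}$, and
      $R^{j-1}(x_n)\cap X=\{z_n\}$.
\item Each $y_n$ and each $z_n$ has a successor with no successor in $X$.
\item The sets
      $C_{\{m,n\}}=(R^i(y_m)\cap R^k(z_n))\cup(R^i(y_n)\cap R^k(z_m))$,
      for $m,n$ of opposite parity, are pairwise disjoint and disjoint
      from $X$.
\end{enumerate}
The three points of one set $X_n$ need not be distinct.
\end{definition}

\begin{lemma}[From an orbit to a countermodel]\label{lem:counter}
Let $D$ be a pairing frame. If $O(\alpha,\Sigma)$ contains no theorem of
$\IPC$, then $A(\alpha,\Sigma)$ fails in a model in which every world carries
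the frame $D$.
\end{lemma}

\begin{proof}
Let $U$ be the canonical model of $\IPC$ in the variables $\vec p^{\,n}$,
$n\in\mathbb N$. Its points are the prime theories, ordered by inclusion, and
its least point $\tau_0$ is the set of theorems. Take $W=\mathbb N\times U$ with
the product order, and identity maps between the frames. At $(N,\tau)$, define
the valuation as follows, where $s$ is the parity of $n$.
\begin{itemize}
\item For $n\leq N$, make $a_s$ true on $X_n$, $e_s$ on $R^i(y_n)$, and $d_s$
      on $R^k(z_n)$.
\item For every $n$, at $x_n$ and throughout each $C_{\{m,n\}}$, give
      $\vec p_s$ and $g_s$ the truth values of $\vec p^{\,n}$ and $H_n$ at
      $\tau$. Make $f_s$ true at these points exactly when $n<N$ or
      $\tau\neq\tau_0$.
\end{itemize}
Variables are false in all other cases. By~(P3) there is no conflict, and the
valuation is persistent. At the points in the second item, a non-modal formula
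in the assigned $\vec p_s$ and $g_s$ is forced exactly when the corresponding
substitution instance belongs to $\tau$.

By~(P1), the elements of sort $s$ at $(N,\tau)$ are the points $x_n$ with
$n\leq N$ of parity $s$. Each $S_s$- or $Q_s$-successor of such an $x_n$ lies in
some $C_{\{m,n\}}$ with $m\leq N$. This gives~(A2), while~(A1) follows
from~(P1) and~(P2). For~(A3), the formula $\alpha(\vec p^{\,n})\to H_n$ is a
theorem, and $H_n\in\tau$ implies $\tau\neq\tau_0$ by Lemma~\ref{lem:H}.
For~(A4), consider a $Q_s$-successor of $x_n$ in $C_{\{m,n\}}$, with $m\leq N$.
If $n<m$, it forces $f_s$. If $m<n$, it forces the second disjunct
by~\eqref{eq:H}.

Finally, $(N,\tau),r\Vdash\forall_sf_s$ if and only if $\tau\neq\tau_0$. Indeed,
if $N'\geq N$ has parity $s$, then $x_{N'}$ is an element that does not force
$f_s$ at $(N',\tau_0)$. Thus~(A5) holds too, and at $(0,\tau_0)$ the point $r$
forces $\Theta$ but not $\forall_0f_0$.
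\end{proof}

Besides confluence, we consider the geometric axiom
\[
 \delta:\quad xRy\wedge xRz\wedge yRy'\wedge zRz'\to
 y'Ry\vee z'Rz\vee\exists u\,(yRu\wedge zRu).
\]
On partial orders it is directedness restricted to non-maximal points.

\begin{lemma}[Three pairing frames]\label{lem:frames}
For all $h,i,j,k\geq1$, some pairing frame satisfies $\chi_{hijk}$. For
$h=i=j=k=1$, there is a reflexive directed pairing frame, and there is a pairing
frame that satisfies $\delta$ and is a partial order with no chain of four
points.
\end{lemma}

\begin{proof}
Start with a tree $D^0$ consisting of a root $r$ and, for each $n$, a branch of
length $\max(h,j)$ with $x_n,y_n,z_n$ at depths $1,h,j$. To form $D^{t+1}$, add
for every ordered pair $(y,z)$ in $D^t$ a new point, called a \emph{join}. Add
also paths to it of length $i$ from $y$ and of length $k$ from $z$, with new
interior points. The union of the $D^t$ satisfies $\chi_{hijk}$. Every added
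edge ends in a new point, so~(P1) and~(P2) hold.

For~(P3), suppose that $y_mR^ic$ and $z_nR^kc$ with $m\neq n$. Assume
$i\leq k$; the other case is symmetric. Only joins have more than one
predecessor. If the walk from $y_m$ to $c$ met no join, every ancestor of $c$
would lie on that walk or on the branch leading to $y_m$, which excludes $z_n$.
So it meets a join. A walk from $D^0$ to a join traverses one of the two paths
attached to that join, and hence has length at least $i$. Therefore $c$ is a
join and the walk from $y_m$ is one of its two paths. The walk from $z_n$ cannot
pass through $y_m$, so it ends with the other path. That path has length $k$
and is thus the whole walk. Hence $c$ was created for the points $y_m$ and
$z_n$, and determines $\{m,n\}$.

Now let all exponents be $1$. Take points $r$, $x_n=y_n=z_n$, $t_0,t_1,t$, and
a point $c_{\{m,n\}}$ for each pair of opposite parity. Let $R$ be the reflexive
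closure of
\[
 rRx_n,\qquad x_nRc_{\{m,n\}}Rt,\qquad x_nRt_{n\bmod2}Rt.
\]
Any two points $x_m,x_n$ have a common successor, and any two proper successors
of $x_n$ have the common successor $t$. With reflexivity this gives
directedness. Conditions (P1)--(P3) hold with
$C_{\{m,n\}}=\{c_{\{m,n\}}\}$. For the last frame, delete $t$ and take the
transitive closure. Conditions (P1)--(P3) still hold. The non-maximal points are
$r$ and the $x_n$, and any two of them have a common successor.
\end{proof}

\begin{theorem}[Undecidability]\label{thm:undecidable}
Every set $L$ of formulae in one of the following intervals is
$\Sigma^0_1$-hard, and hence undecidable.
\begin{enumerate}[label=(\roman*),leftmargin=2.4em]
\item $\IK\oplus G_{hijk}\subseteq L\subseteq\IK(\chi_{hijk})$, for any
      $h,i,j,k\geq1$.
\item $\IK\oplus G\subseteq L\subseteq\IK(\chi_T,\chi_2)$.
\item $\IK(\delta)\subseteq L\subseteq\IK(\cT_3)$, where $\cT_3$ consists of
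      $\delta$ and the axioms of partial orders with no chain of four points.
\end{enumerate}
\end{theorem}

\begin{proof}
In each case $L$ contains $\IK\oplus G^-_{hijk}$, with all exponents equal to
$1$ in~(ii) and~(iii). For~(i) and~(ii), this holds because $G_{hijk}$ implies
$G^-_{hijk}$. For~(iii), a point $y$ forcing $q\wedge\Diamond\Box\neg q$ has a
successor $y'$ such that $y'Ry$ fails at every later world. So $\delta$ supplies
the common successor required by $G^-_{1111}$.

If $O(\alpha,\Sigma)$ contains a theorem, then $A(\alpha,\Sigma)\in L$ by
Lemma~\ref{lem:proof}. Otherwise Lemmas~\ref{lem:counter} and~\ref{lem:frames}
place $A(\alpha,\Sigma)$ outside the upper end of the interval. The result
follows from Lemma~\ref{lem:orbit}.
\end{proof}

A finitely axiomatised logic with the finite model property is decidable. Thus
none of the logics $\IK\oplus G_{hijk}$ has that property.

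\subsection{Axiomatising directedness}

The gap between the Geach axiom and directedness cannot be closed by finitely
many axioms. The proof uses graph colourings and ultraproducts, a familiar
method in algebraic logic; compare~\cite{HV}.

\begin{theorem}[No finite axiomatisation]\label{thm:nfa}
No logic $L$ with $\IK(\chi_2)\subseteq L\subseteq\IK(\chi_T,\chi_2)$ has the
form $\IK\oplus A$.
\end{theorem}

\begin{proof}
Let $\mathbb G$ be a simple graph with at least two vertices. Below, $v,v'$
range over vertices, $e$ over all two-element sets of vertices, and
$\varepsilon$ over $\{0,1\}$. Let $D$ have the points $r,v,e,t$, with the
reflexive closure of $rRv$, $vRe$ for $v\in e$, and $eRt$. Let $D'$ have the
points $r',(v,\varepsilon),e',t'$, and a point $[v,v']$ for each ordered pair
of adjacent vertices. Its relation is the reflexive closure of
\[
 r'R(v,\varepsilon),\qquad (v,\varepsilon)Re'Rt'\ \ (v\in e),\qquad
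 (v,0)R[v,v']Rt',\qquad (v',1)R[v,v'].
\]
Both frames are reflexive and directed. Let $\mathfrak F(\mathbb G)$ be their
disjoint union, with $\leq$ the reflexive closure of
\[
 r\leq r',\quad t\leq t',\quad v\leq(v,\varepsilon),\quad
 e\leq e'\ \text{for non-edges},\quad
 \{v,v'\}\leq[v,v']\ \text{for edges}.
\]
Thus an edge has two proper $\leq$-successors, one for each orientation. For
$v\in e$, each $(v,\varepsilon)$ has an $R$-successor above $e$, and each point
properly above $e$ is an $R$-successor of some $(v,\varepsilon)$. The remaining
cases of the two commuting conditions are immediate, so
$\mathfrak F(\mathbb G)$ is a birelational frame.

Suppose that $\mathbb G$ is bipartite. A proper two-colouring and its opposite
determine two homomorphisms $D\to D'$, whose graphs together form the strict
part of $\leq$. So $\mathfrak F(\mathbb G)$ is a quotient of a model with one
world carrying $D$ and two later worlds carrying $D'$. By
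Lemma~\ref{lem:quotient}, it validates $L$.

Now let $\mathbb G_n$ be the cycle on $\mathbb Z/n$, with $n\geq3$ odd. Put
\begin{align*}
 B_l&=\Box c_l\wedge(q\to\Box p^0_l\vee\Box p^1_l)\wedge
 \Box\Bigl(c_{l+1}\to q\vee
   \neg\bigvee_{\varepsilon}(p^\varepsilon_l\wedge p^\varepsilon_{l+1})\Bigr),\\
 A_n&=(q\to\Box q)\wedge(\Diamond\Diamond q\to q)\wedge
      \bigwedge_l\Diamond B_l\ \to\ q\vee\neg q.
\end{align*}
We claim that $A_n\in\IK(\chi_2)$. Let $w,x$ force the antecedent but not $q$.
At $w$, choose successors $x_l$ of $x$ forcing $B_l$, and common successors
$z_l$ of $x_l$ and $x_{l+1}$. Each $z_l$ forces $c_{l+1}$ but not $q$, so it
forces the negation in $B_l$. If $x$ forced $q$ at a later world, each $x_l$
would force some $\Box p_l^{\varepsilon_l}$ there. Since $n$ is odd,
$\varepsilon_l=\varepsilon_{l+1}$ for some $l$, a contradiction at $z_l$. Hence
$w,x\Vdash\neg q$.

However, $A_n$ fails at $r$ in $\mathfrak F(\mathbb G_n)$. Make $q$ true on
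$D'$, $c_l$ on $D'\cup R(l)$, and $p_l^\varepsilon$ on $R((l,\varepsilon))$.
The vertex $l$ then forces $B_l$. For the last conjunct, its only successor in
$D$ that forces $c_{l+1}$ is $\{l,l+1\}$, and neither $[l,l+1]$ nor $[l+1,l]$
forces any $p_l^\varepsilon\wedge p_{l+1}^\varepsilon$. So $r$ forces the
antecedent, but neither $q$ nor $\neg q$.

If $L=\IK\oplus A$, it follows that $A$ fails in every
$\mathfrak F(\mathbb G_n)$. By {\L}o\'s's theorem it fails in a non-principal
ultraproduct of these frames. That ultraproduct is isomorphic to
$\mathfrak F(\mathbb G)$, where $\mathbb G$ is the ultraproduct of the cycles.
But $\mathbb G$ contains no cycle and is therefore bipartite, a contradiction.
\end{proof}

\section{The homomorphism order}

The reduction needed a separate common successor for each pair of elements. In
a rooted transitive directed frame, one point can serve any finite number of
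pairs, and the successive points used in this way can be chosen to form a
chain. This section isolates the combinatorial consequence.

\subsection{Narrow orders and Kruskal's theorem}

Fix a finite set of colours, some of which are designated \emph{linear}. An
\emph{order} will be a non-empty finite coloured set with a transitive relation
$<$. Loops $x<x$ are allowed, and an order without loops is \emph{strict}. The
\emph{clusters} of a transitive relation are the classes of the equivalence
``$x=y$ or $x<y<x$''. Homomorphisms preserve $<$ and colours, and $X\to Y$ says
that there is one from $X$ to $Y$.

In a strict order, write $x\lessdot y$ when $x$ is an immediate predecessor of
$y$. A \emph{junction} is a point with at least two immediate predecessors. A
\emph{forest} is a strict order without junctions. By Kruskal's
theorem~\cite{Kruskal}, every infinite sequence of forests has an earlier member
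that embeds in a later one. In particular, $\to$ is a well-quasi-order (wqo) on
forests.

\begin{definition}[Narrow order]
A strict order is \emph{narrow} if
\begin{enumerate}[label=(N\arabic*),leftmargin=3em]
\item every junction has a linear colour;
\item the points of any one linear colour form a chain.
\end{enumerate}
\end{definition}

The \emph{unfolding} $\unf(Z)$ of a strict order $Z$ is the forest of all paths
$z_0\lessdot\dots\lessdot z_n$ with $n\geq0$. Paths are ordered by proper
extension and coloured by their last points. Clearly $\unf(Z)\to Z$. The next
lemma is a variant of the tree duality enjoyed by structures with a compatible
maximum operation~\cite{FV}; here maxima are needed only at the linear colours.

\begin{lemma}[Folding]\label{lem:folding}
Let $Z$ and $X$ be strict orders such that $Z$ satisfies~(N1) and $X$
satisfies~(N2). If $\unf(Z)\to X$, then $Z\to X$.
\end{lemma}

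\begin{proof}
For $z\in Z$, consider the tree of paths beginning at $z$. Let $A(z)$ be the set
of images of its root under homomorphisms into $X$. This set is non-empty and
its members have the colour of $z$. If $z\lessdot z'$ and $x\in A(z)$,
restriction to a subtree gives some $x'\in A(z')$ with $x<x'$.

Define $f(z)\in A(z)$ by induction along $<$. If $z$ has a linear colour, take
the greatest member of $A(z)$, which exists by~(N2). Otherwise $z$ has at most
one immediate predecessor. If it has none, choose any member of $A(z)$. If it
has the immediate predecessor $y$, choose a member above $f(y)$.

Let $y\lessdot z$. If $z$ has a linear colour, then $f(y)$ lies below some
member of $A(z)$, hence below the greatest one. Otherwise $f(y)<f(z)$ by
construction. Thus $f$ is a homomorphism.
\end{proof}

\begin{proposition}[A well-quasi-order]\label{prop:wqo}
The relation $\to$ is a wqo on narrow orders.
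\end{proposition}

\begin{proof}
For an infinite sequence $(X_n)$, Kruskal's theorem gives $m<n$ with
$\unf(X_m)\to\unf(X_n)\to X_n$. Apply Lemma~\ref{lem:folding}.
\end{proof}

\subsection{Finite covers}

A wqo describes a downward-closed set by finitely many forbidden members. The
algorithm needs a description by finitely many targets. These targets may have
loops.

\begin{theorem}[Finite cover]\label{thm:cover}
For every set $\cX$ of narrow orders there is a finite set $\cF$ of orders such
that a strict order maps to a member of $\cX$ if and only if it maps to a member
of $\cF$.
\end{theorem}

\begin{proof}
Call a forest \emph{good} if it maps to a member of $\cX$. Since forests are
well-quasi-ordered, there is a finite set $\mathcal B$ of forests such that a
forest is good exactly when no member of $\mathcal B$ maps to it. No member of
$\mathcal B$ is good. Fix $X\in\cX$. We construct an order $F$, of size bounded
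independently of $X$, such that $X\to F$ and every strict order mapping to $F$
maps to a member of $\cX$. Up to isomorphism only finitely many such $F$ arise,
so this proves the theorem.

\smallskip
\emph{A bounded quotient.}
For a node $v$ of a member of $\mathcal B$, let $B_v$ be the subtree rooted at
$v$. For $x\in X$, let $\theta(x)$ be the set of $v$ such that some homomorphism
$B_v\to X$ sends $v$ strictly above $x$. If $x<y$, then
$\theta(x)\supseteq\theta(y)$. Identify points with the same colour and the same
value of $\theta$. Let $E$ be the quotient, with the transitive closure of the
induced relation. Its size is bounded in terms of $\mathcal B$ and the number of
colours.

We claim that if a homomorphism $B_v\to E$ sends $v$ to $[x]$, then a
homomorphism $B_v\to X$ sends $v$ to $x$. Use induction on the height of $B_v$.
Let a child $v'$ of $v$ be sent to $[y]$. The last step of a chain witnessing
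$[x]<[y]$ gives $x'<y'$ in $X$ with $[y']=[y]$ and
$\theta(x')\subseteq\theta(x)$. The induction hypothesis, applied to $y'$, gives
$v'\in\theta(x')$, so $v'\in\theta(x)$. The resulting maps on the subtrees of the
children combine to prove the claim.

No member of $\mathcal B$ maps to $X$, so none maps to $E$. Consequently
\begin{equation}\label{eq:good}
 \text{every forest that maps to $E$ is good.}
\end{equation}

\emph{Separating histories.}
The quotient may have created junctions without a linear colour. We remove them
by a partial unfolding. Call a cluster of $E$ \emph{anchored} if it contains a
point of linear colour, and let $K(x)$ be the cluster of $[x]$. Define a sequence
$\pi(x)$ of clusters by induction on $x\in X$. If $K(x)$ is anchored or $x$ is
minimal, let $\pi(x)$ be the one-term sequence $(K(x))$. Otherwise $x$ has a
unique immediate predecessor $x^-$, by~(N1). Put $\pi(x)=\pi(x^-)$ if
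$K(x)=K(x^-)$, and append $K(x)$ to $\pi(x^-)$ if not.

Each $\pi(x)$ is a strictly increasing sequence of clusters ending in $K(x)$.
So the set $\Pi$ of these \emph{histories} has bounded size. Write $K_\pi$ for
the last cluster of $\pi$. If $x\lessdot y$ and $K(x)=K(y)$, then
$\pi(x)=\pi(y)$. If $x\lessdot y$ and $K(x)\neq K(y)$, draw an arc from $\pi(x)$
to $\pi(y)$. Arcs strictly increase the last cluster, so their transitive
closure $\prec$ is irreflexive. If $K_\pi$ is not anchored, the source of any arc
into $\pi$ is $\pi$ with its last term deleted. Such a $\pi$ therefore has at
most one immediate $\prec$-predecessor.

Let $F$ consist of the pairs $(\pi,s)$ with $\pi\in\Pi$ and $s\in K_\pi$,
coloured as $s$. Put $(\pi,s)<(\pi',s')$ if $\pi\prec\pi'$, or if $\pi=\pi'$ and
$s<s'$. This is an order of bounded size. The maps $x\mapsto(\pi(x),[x])$ and
$(\pi,s)\mapsto s$ are homomorphisms $X\to F\to E$.

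\smallskip
\emph{Strict orders mapping to $F$.}
Let $Y\to F$, where $Y$ is strict and has $n$ points. Form a strict order $Z$
from $(\Pi,\prec)$ by replacing each $\pi$ with a chain. If $K_\pi$ is a single
point without a loop, the chain is one copy of that point. Otherwise list
$K_\pi$, beginning with a point of linear colour if there is one, and repeat the
list $n$ times.

Then $Z\to F$. Also $Y\to Z$: enumerate $Y$ along a linear extension, and send
its $a$th point to the $a$th copy of its image in $F$, or to the only copy. A
junction of $Z$ is the first point of the chain of some $\pi$ with two immediate
$\prec$-predecessors. For such a $\pi$ the cluster $K_\pi$ is anchored, so $Z$
satisfies~(N1). Since $\unf(Z)\to Z\to E$, statement~\eqref{eq:good} gives
$\unf(Z)\to X'$ for some $X'\in\cX$. By Lemma~\ref{lem:folding},
$Y\to Z\to X'$.
\end{proof}

\section{Invariants and decidability}

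Throughout this section, $\cT$ is a geometric theory containing $\chi_4$. Fix a
formula $A_0$, and let $\Phi$ be its set of subformulae.

\subsection{Sequents and invariants}

A \emph{context} $M$ is a finite or countable transitive frame with a set
$\Gamma(x)\subseteq\Phi$ of input formulae at each point $x$. A \emph{sequent}
is a triple $S=(M,o,C)$ with an output point $o\in M$ and an output formula
$C\in\Phi$. A homomorphism $f$ of contexts preserves $R$ and satisfies
$\Gamma(x)\subseteq\Gamma(f(x))$. A homomorphism of sequents must also preserve
the output point and the output formula. Let $S(A_0)$ be the sequent with one
irreflexive point, no inputs, and output $A_0$.

Write $M+x{:}A$ for the result of adding $A$ to $\Gamma(x)$. The context
$M^{x,y}$ is obtained by \emph{adding a leaf} $y$ at $x$. Here $y$ is a new point
without inputs or successors, whose predecessors are $x$ and the predecessors of
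$x$. Suppose that the antecedent of an axiom~\eqref{eq:geometric} holds of
$\vec a$ in $M$. To form $M_l$, add new points $\vec y$ without inputs, add the
edges and make the identifications required by $\psi_l(\vec a,\vec y)$, and take
the transitive closure. The inputs of identified points are united.

Figure~\ref{fig:rules} lists the inferences. They are cumulative versions of
Simpson's labelled rules~\cite[Ch.~7]{Simpson}. We prove the facts about them
that we need.

\begin{figure}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{ll}
\hline
Condition&Premises\\
\hline
$C\in\Gamma(o)$, or $\bot\in\Gamma(x)$&none\\
$A\wedge B\in\Gamma(x)$&$(M+x{:}A+x{:}B,o,C)$\\
$A\vee B\in\Gamma(x)$&$(M+x{:}A,o,C)$ and $(M+x{:}B,o,C)$\\
$A\to B\in\Gamma(x)$&$(M,x,A)$ and $(M+x{:}B,o,C)$\\
$\Box A\in\Gamma(x)$ and $xRy$&$(M+y{:}A,o,C)$\\
$\Diamond A\in\Gamma(x)$&$(M^{x,y}+y{:}A,o,C)$\\
$C=A\wedge B$&$(M,o,A)$ and $(M,o,B)$\\
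$C=A_1\vee A_2$ and $l\in\{1,2\}$&$(M,o,A_l)$\\
$C=A\to B$&$(M+o{:}A,o,B)$\\
$C=\Box A$&$(M^{o,y},y,A)$\\
$C=\Diamond A$ and $oRy$&$(M,y,A)$\\
$\varphi(\vec a)$, for an axiom~\eqref{eq:geometric} of $\cT$&
  $(M_1,o,C),\dots,(M_m,o,C)$\\
\hline
\end{tabular}
\caption{Inferences with conclusion $(M,o,C)$.}
\label{fig:rules}
\end{figure}

Inferences lift along homomorphisms. If $S\to S'$, the condition of an inference
with conclusion $S$ holds at the image points in $S'$. Each premise then maps to
the corresponding new premise, with new points sent to new points.

For a set $\cS$ of finite sequents, let $\Down\cS$ be the set of finite sequents
that map to a member of $\cS$. An \emph{invariant} is a set $\cD=\Down\cD$ such
that every inference with conclusion in $\cD$ has a premise in $\cD$. By
lifting, $\Down\cS$ is an invariant as soon as every inference with conclusion
in $\cS$ has a premise in $\Down\cS$.

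\subsection{The model of an invariant}

Fix an invariant $\cD$. A sequent is \emph{consistent} if every finite sequent
mapping to it belongs to $\cD$. The direct limit of a sequence
$S_0\to S_1\to\cdots$ of consistent sequents is consistent, because a map from
a finite sequent factors through some $S_n$.

Every inference with a consistent conclusion $S$ has a consistent premise. To
see this, write $S$ as an increasing union of finite subsequents $S_n$ containing
the points used by the inference. The $l$th premise for $S$ is the direct limit
of the $l$th premises for the $S_n$. For some $l$, infinitely many of the latter
belong to $\cD$.

A \emph{positive statement} about a tuple of points is an existentially
quantified finite conjunction of conditions $xRy$, $x=y$ and $A\in\Gamma(x)$. A
consistent sequent $S$ is \emph{generic} if, for every homomorphism $f:S\to S'$
with $S'$ consistent, every positive statement true of $f(\vec a)$ in $S'$ is
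true of $\vec a$ in $S$. These are the positively closed structures of positive
model theory~\cite{BP}.

Every consistent sequent maps to a generic one, by the usual chain construction.
Schedule all pairs consisting of a positive statement and a tuple from some
stage. When a pair is treated, pass to a consistent sequent that makes the
statement true of the tuple, if the current stage maps to one. The direct limit
is generic, since any sequent it maps to was available at every stage.

Let $\mathfrak M(\cD)$ be the following model. A world is a non-empty finite
sequence of generic sequents, with points in $\mathbb N$, linked by homomorphisms
of their \emph{contexts}. Worlds are ordered by extension. A world carries the
frame of its last sequent, and $p$ is true at $x$ when $p\in\Gamma(x)$. The maps
between frames are the composites of the links.

\begin{lemma}[Model existence]\label{lem:model}
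If $S(A_0)\in\cD$, then $\mathfrak M(\cD)$ is a $\cT$-model in which $A_0$
fails.
\end{lemma}

\begin{proof}
Let $S$ be generic. If an input rule or an axiom of $\cT$ has a consistent
premise obtained by extending $S$, then the added formulae, edges, equalities
and witnesses are already present in $S$. In particular, the frame of $S$
satisfies $\cT$.

We prove by induction on $A\in\Phi$ that, for every world $w$ with last context
$M$ and every $x\in M$,
\begin{enumerate}[label=(\alph*),leftmargin=2.4em]
\item if $A\in\Gamma(x)$, then $w,x\Vdash A$;
\item if $(M,x,A)$ is consistent, then $w,x\nVdash A$.
\end{enumerate}
For variables and $\bot$, use the inferences without premises. In~(a), the cases
of $\wedge,\vee,\Diamond$ follow from the opening observation. So does the case
of $\Box$, applied at every later world. Suppose that $B\to C\in\Gamma(x)$, and
let $M'$ be the last context of a later world. Either $(M',x,B)$ is consistent,
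or $C$ is an input at $x$ in $M'$. By induction, $x$ does not force $B$ there,
or forces $C$.

In~(b), the inferences for $\wedge,\vee,\Diamond$ leave $M$ unchanged, so the
induction hypothesis applies at $w$. If $(M,x,B\to C)$ is consistent, so is
$(M+x{:}B,x,C)$. Map the latter to a generic sequent and append that sequent to
$w$. At the new world, $x$ forces $B$ but not $C$. For $\Box B$, do the same with
$(M^{x,y},y,B)$.

Finally, map $S(A_0)$ to a generic sequent and apply~(b) at its output point.
\end{proof}

\subsection{Templates}

The clusters of a finite transitive frame are strictly ordered by $R$. The
\emph{junction width} of the frame is the largest size of an antichain of
junctions in this order. Trees of clusters have junction width $0$. Junction
width never exceeds width, the largest size of an antichain of clusters.

To apply the preceding section, we turn clusters into colours. The \emph{tag} of
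a point of a sequent is its input set, together with the output formula if it is
the output point. The \emph{shape} of a cluster records its set of tags and
whether it is reflexive. There are finitely many shapes. Let $S$ be a finite
sequent of junction width at most $\kappa$. By Dilworth's theorem, its junctions
can be divided into chains numbered $1,\dots,\kappa$. Give the other clusters
the number $0$. Colour each cluster by its shape and its number, and declare a
colour linear when its number is positive. The result is a narrow order
$\sk(S)$, the \emph{skeleton} of $S$.

Conversely, let $Z$ be a strict order in these colours with exactly one
\emph{output node}, that is, a node whose shape contains an output tag. Its
\emph{expansion} $\ex(Z)$ is the sequent obtained by replacing each node with a
cluster of that shape, having one point for each tag. Matching tags gives
\begin{equation}\label{eq:sk}
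 \sk(S)\to Z\ \Longrightarrow\ S\to\ex(Z),
 \qquad
 Z\to\sk(S)\ \Longrightarrow\ \ex(Z)\to S.
\end{equation}

\begin{definition}[Template]
A \emph{template} is an order $F$ in these colours, for some $\kappa$, that has
exactly one output node and no loop at that node. For $n\geq1$, the strict order
$F\langle n\rangle$ consists of the pairs $(s,a)$, where $1\leq a\leq n$ if
$s<s$ and $a=1$ otherwise. The pair $(s,a)$ has the colour of $s$, and
\[
 (s,a)<(s',a')\iff s<s'\ \text{and}\ (s'\not<s\ \text{or}\ a<a').
\]
Put $F[n]=\ex(F\langle n\rangle)$. For a finite set $\cF$ of templates, put
$\cD(\cF)=\Down\{F[n]:F\in\cF,\ n\geq1\}$.
\end{definition}

\begin{lemma}[Finite description]\label{lem:templates}
If $\cS$ is a set of finite sequents of bounded junction width, then
$\Down\cS=\cD(\cF)$ for some finite set $\cF$ of templates.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:cover} to the skeletons of the members of $\cS$. No output
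node of a resulting order has a loop, since a two-element chain of output nodes
maps to no skeleton. Replace each of these orders by the suborders obtained by
keeping one output node and deleting the others. This gives a finite set $\cF$
of templates, and every skeleton still maps to one of them.

If $\sk(S)\to F$, then numbering $\sk(S)$ along a linear extension gives
$\sk(S)\to F\langle n\rangle$ for some $n$. Hence $S\to F[n]$ by~\eqref{eq:sk}.
Conversely, $F\langle n\rangle$ is strict and maps to $F$, so it maps to $\sk(S)$
for some $S\in\cS$. Hence $F[n]\to S$.
\end{proof}

\begin{lemma}[Checking a description]\label{lem:check}
Given a finite $\cT$, the formula $A_0$, and a finite set $\cF$ of templates,
one can decide whether $\cD(\cF)$ is an invariant containing $S(A_0)$.
\end{lemma}

\begin{proof}
We first claim that a finite sequent $Y$ maps to some $F[n]$ exactly when each
point $y$ can be assigned a node $s(y)$ of $F$, and a tag from the shape of that
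node, so that:
\begin{enumerate}[label=(\roman*),leftmargin=2.4em]
\item the tag includes the inputs of $y$, and the output point receives the
      output tag, with the same output formula;
\item if $xRy$, then either $s(x)=s(y)$ and this node has a reflexive shape, or
      $s(x)<s(y)$ and $yRx$ fails.
\end{enumerate}
A homomorphism gives such an assignment by forgetting the indices $a$.
Conversely, number the clusters of $Y$ along a linear extension. Give $y$ the
number of its cluster as index if $s(y)$ has a loop, and the index $1$ otherwise.
Condition~(ii) then says that $R$ is preserved. This proves the claim. It follows
that membership in $\cD(\cF)$ is decidable, and is expressed by a monadic
second-order sentence computable from $\cF$.

It remains to decide whether, for every $F\in\cF$ and every $n$, each inference
with conclusion $F[n]$ has a premise in $\cD(\cF)$. A point of $F[n]$ is given by
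a node, a tag and an index. Thus $F[n]$ is definable, uniformly in $n$, in
finitely many copies of the linear order $(\{1,\dots,n\},<)$. An inference is
specified by finitely many choices and a bounded tuple of points, subject to a
first-order condition. Each premise is obtained by adding boundedly many points,
edges and inputs, making boundedly many identifications, taking a transitive
closure, and specifying the output. These operations are monadic second-order
definable with the tuple as parameter.

For each $F$, we can therefore compute a monadic second-order sentence that holds
in $(\{1,\dots,n\},<)$ exactly when the requirement holds for $F[n]$. The monadic
second-order theory of finite linear orders is decidable~\cite{Buchi}.
\end{proof}

\subsection{Finite countermodels}

\begin{lemma}[A finite quotient]\label{lem:fmp}
Let $\cS$ be a set of finite sequents of bounded junction width. If
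$\cD=\Down\cS$ is an invariant containing $S(A_0)$, then $A_0$ fails in a finite
quotient of $\mathfrak M(\cD)$.
\end{lemma}

\begin{proof}
A \emph{pointed sequent} $(S,a)$ has one further distinguished point, which
homomorphisms must preserve. Its \emph{type} $\tp(S,a)$ is the set of finite
pointed sequents that map to it. Types are downward closed and directed. If $S$
is generic, $S'$ is consistent and $f:S\to S'$, then
$\tp(S,a)=\tp(S',f(a))$.

We shall use the following gluing construction twice. Let $M$ be a context and
$S'$ a consistent sequent, with tuples $\vec a$ and $\vec a'$. Suppose that every
finite subcontext of $M$ containing $\vec a$ maps to $S'$ with
$\vec a\mapsto\vec a'$. Take the disjoint union of $M$ and $S'$, identify
$\vec a$ with $\vec a'$, close transitively, and keep the output of $S'$. The
result is consistent. Indeed, it is the direct limit of the gluings of finite
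subcontexts of $M$ to $S'$, and each of those maps to $S'$.

\smallskip
\emph{Generic types are maximal.}
Suppose that $S$ is generic, $S'$ is consistent, and
$\tp(S,a)\subseteq\tp(S',a')$. Glue the context of $S$ to $S'$, identifying the
output points and identifying $a$ with $a'$. Both sequents map to the result.
Genericity of $S$ now gives $\tp(S',a')\subseteq\tp(S,a)$.

\smallskip
\emph{There are finitely many generic types.}
Record the distinguished point in its tag. Proposition~\ref{prop:wqo}
and~\eqref{eq:sk} then show that the pointed members of $\cS$ form a wqo. Every
wqo is a finite union of directed sets. Otherwise, by the descending chain
condition, there is a minimal downward-closed subset that is not such a union.
It has two members with no common upper bound in it, so it is the union of two
smaller downward-closed sets, a contradiction.

Choose a cofinal chain in each of these directed sets, and take its direct limit.
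This gives finitely many consistent pointed sequents whose types cover all
pointed members of $\cD$. A generic type is directed, so it is contained in one
of these types. By maximality it equals that type.

\smallskip
\emph{Equality of types is a bisimulation.}
Let $S,S'$ be generic, with $\tp(S,a)=\tp(S',a')$. Suppose first that $aRb$ in
$S$. Generic types are finite in number and pairwise incomparable. So there is a
finite subsequent $Y$ of $S$, containing $a$ and $b$, such that $(Y,b)$ belongs to
no generic type except $\tp(S,b)$. Map $(Y,a)$ to $(S',a')$, and let $b'$ be the
image of $b$. Then $a'Rb'$ and $\tp(S',b')=\tp(S,b)$.

Suppose next that $f$ is a homomorphism from the context of $S$ to that of a
generic sequent $S_1$. Every finite subcontext of $S'$ containing $a'$ maps to
$S$ with $a'\mapsto a$, hence to $S_1$ with $a'\mapsto f(a)$. Glue the context of
$S'$ to $S_1$ at these points, and map the result to a generic sequent $S_1'$.
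We obtain a homomorphism of contexts from $S'$ to $S_1'$. Since $S_1$ is generic,
the image of $a'$ has type $\tp(S_1,f(a))$.

Send each pair $(w,a)$ of $\mathfrak M(\cD)$ to the type of $a$ in the last
sequent of $w$, and give the finite image the induced relations. The last two
paragraphs show that this map is a bounded morphism for $R$ and $\leq$. A type
determines the inputs at its distinguished point, so the valuation passes to the
quotient. By Lemma~\ref{lem:model}, $A_0$ fails there.
\end{proof}

\subsection{The decidability theorem}

It remains to say when a non-theorem lies in an invariant of bounded junction
width. The condition concerns only frames.

\begin{definition}[Scaffold]
A \emph{scaffold} for $\cT$ is a class $\cP$ of finite transitive frames of
bounded junction width with the following properties.
\begin{enumerate}[label=(\roman*),leftmargin=2.4em]
\item It contains the irreflexive singleton and is closed under adding leaves.
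\item Let $X\in\cP$, let $f:X\to D$ be a homomorphism into a frame satisfying
      $\cT$, and let the antecedent of an axiom of $\cT$ hold of $\vec a$ in
      $X$. Then $f$ factors through a homomorphism $g:X\to X'$ such that
      $X'\in\cP$ and the consequent holds of $g(\vec a)$ in $X'$.
\end{enumerate}
\end{definition}

\begin{theorem}[Decidability]\label{thm:decidable}
Let $\cT$ be a geometric theory that contains transitivity and has a scaffold.
Then $\IK(\cT)$ has the finite model property. If $\cT$ is finite, then
$\IK(\cT)$ is decidable, by an algorithm uniform in $\cT$.
\end{theorem}

\begin{proof}
Call a finite sequent $(M,o,C)$ \emph{refutable} if there are a world $w$ of a
$\cT$-model and a frame homomorphism $f:M\to D_w$ such that each $f(x)$ forces
the formulae in $\Gamma(x)$, while $f(o)$ does not force $C$. Let $\cS$ be the
set of refutable sequents whose frames belong to the scaffold $\cP$. We show that
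$\Down\cS$ is an invariant. Consider an inference with conclusion in $\cS$,
refuted by $w$ and $f$.

For a logical inference, the forcing clauses provide a refutable premise. For an
input $A\to B$ at $x$, it is the first premise if $w,f(x)\nVdash A$, and the
second otherwise. For an output implication or box, pass to a later world that
witnesses its failure; the inputs persist. A new leaf is sent to the relevant
witness, and transitivity ensures that the extended map is a homomorphism. The
remaining logical cases are local. The frame of the premise is unchanged or has
one more leaf, so the premise belongs to $\cS$.

For an axiom of $\cT$, factor $f$ through $X'\in\cP$ as in the definition of a
scaffold. Take as inputs at a point of $X'$ all members of $\Phi$ forced at its
image in $D_w$, and place the output $C$ at $g(o)$. This sequent belongs to
$\cS$. Some disjunct of the consequent holds of $g(\vec a)$ in $X'$, and the
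corresponding premise maps to this sequent. Thus $\Down\cS$ is an invariant.

If $A_0\notin\IK(\cT)$, then $S(A_0)\in\cS$. Lemmas~\ref{lem:fmp}
and~\ref{lem:quotient} give the finite model property. Moreover, by
Lemmas~\ref{lem:templates} and~\ref{lem:model},
\[
 A_0\notin\IK(\cT)\iff
 \text{some $\cD(\cF)$ is an invariant containing $S(A_0)$}.
\]
For finite $\cT$, run two searches in parallel. The first enumerates
$\IK(\cT)$ until $A_0$ appears. The second enumerates finite sets of templates
until one passes the test of Lemma~\ref{lem:check}. Exactly one search succeeds.
Neither needs to know the scaffold or its bound.
\end{proof}

\begin{corollary}[Bounded width]\label{cor:width}
Let $\cT$ be any geometric theory containing transitivity. Suppose that either
\begin{enumerate}[label=(\alph*),leftmargin=2.4em]
\item the frames satisfying $\cT$ have bounded width; or
\item $\cT$ is preserved under point-generated subframes, and its rooted frames
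      have bounded width.
\end{enumerate}
Then $\IK(\cT)$ has the finite model property, and is decidable if $\cT$ is
finite.
\end{corollary}

\begin{proof}
Let $\kappa$ be the bound. In~(a), take all finite transitive frames of junction
width at most $\kappa$. Adding a leaf creates no junction. For the factorisation,
let $X'$ be the subframe of $D$ on $f(X)$ and a tuple of witnesses for the
consequent. It has width at most $\kappa$. In~(b), take only the rooted frames,
and choose the witnesses in the subframe generated by the image of the root.
\end{proof}

Case~(b) includes the linearity axiom
$xRy\wedge xRz\to yRz\vee zRy\vee y=z$, and hence Simpson's versions of
$\mathsf{K4.3}$ and $\mathsf{S4.3}$. It also includes the frame conditions for
Fine's logics of width $\kappa$~\cite{Fine}, combined at will with seriality,
reflexivity, density and confluence.

\begin{corollary}[Transitive confluence]\label{cor:confluence}
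Let $h,i,j,k\geq1$, and let
$\{\chi_4\}\subseteq\cT\subseteq\{\chi_4,\chi_D,\chi_T,\chi_{hijk}\}$. Then
$\IK(\cT)$ is decidable and has the finite model property.
\end{corollary}

\begin{proof}
The condition $\chi_{hijk}$ is unchanged when $(h,i)$ and $(j,k)$ are exchanged,
so assume $h\leq j$. Let $\cP$ consist of the finite transitive frames with a root
$r$ whose junctions form a chain and lie in $R^h(r)$. This class is closed under
adding leaves and loops, which deals with $\chi_D$ and $\chi_T$. There is nothing
to do for $\chi_4$.

Let $f:X\to D$ with $X\in\cP$, and suppose that $xR^hy$ and $xR^jz$ in $X$. By
transitivity, $y\in R^h(r)$ and $z\in R^j(r)\subseteq R^h(r)$. In $D$, a point of
$R^h(f(r))$ and a point of $R^j(f(r))$ have a common successor, which again lies
in $R^j(f(r))$. Start from $f(z)$ and use this repeatedly. We obtain a common
successor $d_1$ of all points of $f(R^h(r))$, and then a path
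$d_1R\cdots Rd_m$ with $m=\max(i,k)$.

Form $X'$ by placing a new irreflexive chain $t_1,\dots,t_m$ above $R^h(r)$ and
closing transitively. Then $f$ extends by $t_l\mapsto d_l$, and $yR^it_m$ and
$zR^kt_m$ hold in $X'$. The only possible new junction is $t_1$. It lies in
$R^h(r)$ and above all the old junctions, so $X'\in\cP$.
\end{proof}

Symmetry and Euclideanness each imply directedness, and reflexivity implies
seriality. Up to equivalence, Simpson's sixth condition therefore contributes
six theories beyond those of the cube. Theorems~\ref{thm:undecidable}
and~\ref{thm:nfa} and Corollary~\ref{cor:confluence} settle them all.

\begin{corollary}[The directed logics]\label{cor:list}
Let $\{\chi_2\}\subseteq\cT\subseteq\{\chi_2,\chi_D,\chi_T,\chi_4\}$. If
$\chi_4\in\cT$, then $\IK(\cT)$ is decidable and has the finite model property.
If $\chi_4\notin\cT$, then $\IK(\cT)$ is $\Sigma^0_1$-complete and not finitely
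axiomatisable.
\end{corollary}

\section{Conclusion}

Decidability does not pass from a classical modal logic to its intuitionistic
counterpart, even for the Geach axiom. Finitely many intuitionistic variables
support infinitely many inequivalent formulae, and independent common successors
allow a modal formula to run a computation through them. When the junctions
required by a transitive theory can be arranged in finitely many chains, its
sequents are controlled by their tree unfoldings. Kruskal's theorem then yields
both a decision procedure and finite countermodels.

Our procedure comes with no complexity bound. It also concerns the logics
$\IK(\cT)$, so it does not by itself decide the Hilbert system
$\mathsf{IS4}\oplus G$. Finally, the transitive counterexample uses an
existential quantifier. We leave open whether the frame conditions of all
finitely axiomatisable transitive subframe logics, which are universal, give
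decidable intuitionistic logics.

\end{document}
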